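\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OOO}{\mathscr O}
\newcommand{\N}{\mathscr N}
\newcommand{\mmm}{\mathfrak m}
\newcommand{\rrr}{\mathfrak r}
\newcommand{\bs}{\backslash}
\newcommand{\Heis}{\HH\mathrm{eis}_7}
\newcommand{\Haar}{\mathrm{Haar}}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{\mathtt{tr}}}
\newcommand{\n}{\operatorname{\mathtt{n}}}

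\title{An elementary approach to the rational points\\
of the quaternionic Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Parkkonen and Paulin on the
counting and the equidistribution of rational points in the
quaternionic Heisenberg group, congruence conditions and error terms
included. It uses only lattice point counting, Poisson summation and
M\"obius inversion. The error exponent is explicit, and the leading
constants of the original statements are corrected.
\end{abstract}

\section{Introduction}

This note proves two results, Theorems \ref{theo:count} and
\ref{theo:equi} below, which are quaternionic analogues of the
theorems of Mertens and Neville on Farey fractions. Up to the values
of the constants, they are due to Parkkonen and Paulin
\cite{PP2},\footnote{All numbers and constants quoted from \cite{PP2}
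are those of the arXiv version of December 2019. We have not compared
them with the journal version.} who had treated the complex Heisenberg
group in \cite{PP1}. Their proof goes through ergodic theory in
negative curvature. Ours is a direct count of the solutions of one
equation.

We write $\overline{x}$, $\n(x)=x\overline{x}$ and
$\tr(x)=x+\overline{x}$ for the conjugate, norm and trace of a
Hamilton quaternion $x\in\HH$. Fix a definite quaternion algebra
$A\subset\HH$ over $\QQ$, of reduced discriminant $D_A$, and a maximal
order $\OOO$ of $A$. A triple $x=(a,\alpha,c)\in\OOO^3$ is
\emph{primitive} if $\OOO a+\OOO\alpha+\OOO c=\OOO$, and
\emph{isotropic} if it is a zero of
$$
q(x)=\n(\alpha)-\tr(\overline{a}\,c)\;.
$$
Let $X$ be the set of primitive isotropic triples. The quaternionic
Heisenberg group is $\Heis=\{(w_0,w)\in\HH^2:\tr w_0=\n(w)\}$, with
product $(w_0,w)(w_0',w')=(w_0+w_0'+\overline{w}\,w',w+w')$. Its
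subgroup $\N(\OOO)=\Heis\cap\OOO^2$ acts on $X$ by
$$
(w_0,w)(a,\alpha,c)=(a+\overline{w}\,\alpha+w_0\,c,\;\alpha+w\,c,\;c)\;.
$$
Put
$$
C_A=\frac{68\,040\;D_A^{\,4}}{\pi^8\,\prod_{p\mid D_A}(p^2+1)(p^3-1)}\;.
$$

\begin{theo}\label{theo:count}
As $s\to+\infty$,
$$
\card\;\N(\OOO)\bs\{(a,\alpha,c)\in X:\n(c)\le s\}
=C_A\,s^5\,\big(1+\bigO(s^{-1/2})\big)\;.
$$
\end{theo}

A triple of $X$ with $c\neq0$ defines a rational point
$(ac^{-1},\alpha c^{-1})$ of $\Heis$. As in \cite{PP2}, let $\Haar$ be
the Haar measure of $\Heis$ for which $\N(\OOO)$ has covolume
$D_A^2/4$, and let $\Delta_z$ be the Dirac mass at $z$.

\begin{theo}\label{theo:equi}
For the weak-star convergence of measures on $\Heis$, as
$s\to+\infty$,
$$
\frac{D_A^2}{4\,C_A}\;s^{-5}
\sum_{(a,\alpha,c)\in X,\;0<\n(c)\le s}\Delta_{(ac^{-1},\,\alpha c^{-1})}
\;\overset{*}{\rightharpoonup}\;\Haar\;.
$$
\end{theo}

Both statements follow from Theorem \ref{theo:main}, which allows the
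congruence conditions of \cite[Theo.~8.2 and 8.3]{PP2} and has an
error term for smooth test functions.

The constant $C_A$ is not the one stated in \cite[Theo.~1.1]{PP2}. It
is larger by the factor
\begin{equation}\label{eq:ratio}
\frac{m_A\,|\OOO^\times|}{3}\,\prod_{p\mid D_A}(p-1)\;,
\end{equation}
where $m_A$ is $72$ for even $D_A$ and $1$ for odd $D_A$. Since
$|\OOO^\times|$ is even, this factor is never $1$. Hence that theorem
is false with its stated constant, and so is \cite[Theo.~1.2]{PP2},
where the factor is \eqref{eq:ratio} times $|\OOO^\times|$. What we
prove are the corrected statements. Remark \ref{rem:constants} gives
independent checks of the value of $C_A$.

\medskip
The proof in \cite{PP2}, the only earlier one that we know, uses the
exponential mixing of the geodesic flow, a counting theorem for common
perpendiculars, computations of Patterson and skinning measures, a
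classification of cusps, and Prasad's volume formula with Bruhat--Tits
theory. We need none of these, only the textbook facts listed in
Section \ref{sec:background}.

The equation $q=0$ is linear in $a$. In Section \ref{sec:lattice}, we
drop the primitivity condition and sum over $a$, then $\alpha$, then
$c$. The one delicate point is the equidistribution in the direction
of the centre of $\Heis$, which does not hold for every large $c$. We
get it on average from the following observation (Lemma \ref{lem:key}):
a frequency $\xi$ survives the summation over $a$ only if both $\xi$
and $c^{-1}\xi c$ belong to a fixed lattice, and this confines $c$ to
finitely many real planes. In Section \ref{sec:local}, we obtain the
constant by counting points over finite fields. In Section
\ref{sec:main}, we restore primitivity by M\"obius inversion.

The overall plan is that of the classical proof of Mertens's formula
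\cite[Theo.~330]{HW}, with the inversion performed over ideals as in
Schanuel's work \cite{Sch}. Writing the constant as a product of local
densities goes back to Hardy, Littlewood and Siegel. Related counting
problems have been solved by the circle method \cite{HB,BL} and by
Eisenstein series \cite{FMT}; see also \cite{LV} for a direct approach
to rational approximation in the complex Heisenberg group. We use no
result from these papers, nor from \cite{PP1,PP2}.

\section{Background on maximal orders and lattices}
\label{sec:background}

The space $\HH$ carries the scalar product
$\langle x,y\rangle=\frac12\tr(\overline{x}\,y)$, with norm
$|x|=\n(x)^{1/2}$, and $\Im\HH$ is the kernel of $\tr$. We write
$v(M)$ for the covolume of a lattice $M$ of $\HH$, and
$M_p=M\otimes\ZZ_p$ for $p$ prime. The following facts are in
\cite[Chap.~II, III]{Vig}.

\begin{itemize}
\item[(F1)] We have $v(\OOO)=D_A/4$.
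\item[(F2)] Up to right multiplication by $A^\times$, there are
finitely many nonzero left ideals $I$ of $\OOO$. The map
$I\mapsto(I_p)_p$ is a bijection from the set of nonzero left ideals
onto the set of families of left ideals of finite index of the rings
$\OOO_p$, almost all equal to $\OOO_p$.
\item[(F3)] If $p\nmid D_A$, then $\OOO_p\simeq M_2(\ZZ_p)$, with $\n$
and $\tr$ the determinant and the trace; we put $\rrr_p=p\,\OOO_p$. If
$p\mid D_A$, then $\OOO_p$ has a unique maximal left ideal $\rrr_p$,
which is two-sided, and $\OOO_p/\rrr_p\simeq\FF_{p^2}$, the
conjugation inducing the Frobenius automorphism. In both cases,
$\rrr_p$ is the Jacobson radical of $\OOO_p$ and contains every proper
two-sided ideal.
\end{itemize}

By (F3), we have $\tr\OOO_p=\ZZ_p$ for all $p$, hence $\tr\OOO=\ZZ$.
Primitivity in $\OOO_p^{\,3}$ is defined as in $\OOO^3$. By Nakayama's
lemma, it can be tested modulo $\rrr_p$.

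Let $M$ be a fixed lattice of $\HH$. Comparing sums with integrals, we
have for all $R>0$
\begin{equation}\label{eq:ball}
\sum_{y\in M,\;0<|y|\le R}1=\bigO(R^4)\;,\qquad
\sum_{y\in M,\;|y|\le R}|y|^6=\frac{\pi^2R^{10}}{5\,v(M)}+\bigO(R^9)\;.
\end{equation}
(For small $R$, both sums vanish and the estimates are trivial.)

We use on $\Heis$ the coordinates $(w,u)\in\HH\times\Im\HH$, where
$u=w_0-\frac12\tr w_0$ is the imaginary part of $w_0$. Translations
preserve the Lebesgue measure $dw\,du$. Since $\tr\OOO=\ZZ$, the group
$\N(\OOO)$ projects onto $\OOO$ by $w$, and the kernel
$\OOO\cap\Im\HH$ has covolume $2\,v(\OOO)$ in $\Im\HH$. So $\N(\OOO)$
is a cocompact lattice of covolume $2\,v(\OOO)^2=D_A^2/8$ for
$dw\,du$, and
\begin{equation}\label{eq:haar}
d\,\Haar=2\,dw\,du\;.
\end{equation}

From now on, $\psi$ is a $C^8$ function on $\Heis$ supported in a
fixed compact set $K$, and $\|\psi\|$ is its $C^8$ norm in the
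coordinates $(w,u)$. For $E\subset\OOO^3$ and $s>0$, let
$$
S_E(s)=\sum_{\substack{x=(a,\alpha,c)\in E\\ q(x)=0,\;0<\n(c)\le s}}
\psi(ac^{-1},\alpha c^{-1})\;.
$$
Finally, let $\vol$ be the Haar probability measure on $\OOO_p$ or on
$\OOO_p^{\,3}$. The \emph{local density} of a compact open subset $E$
of $\OOO_p^{\,3}$ is, when the limit exists,
$$
\sigma_p(E)=\lim_{k\to+\infty}\;p^k\,
\vol\{x\in E: q(x)\equiv0 \bmod p^k\}\;.
$$

\section{Isotropic triples in a lattice}
\label{sec:lattice}

In this section, $I$ and $J$ are subgroups of finite index of $\OOO$,
and $L=I\times J\times J$. Implied constants depend only on $\OOO$,
$I$, $J$ and $K$.

\begin{prop}\label{prop:lattice}
The densities $\sigma_p(L_p)$ exist, their product $\sigma(L)$
converges absolutely, and for all $s>0$,
$$
S_L(s)=\frac{16\,\pi^2}{5\,D_A^3}\;\sigma(L)\;s^5\int\psi\;d\,\Haar
+\bigO\big(\|\psi\|\,s^{9/2}\big)\;.
$$
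\end{prop}

For $c\in\OOO-\{0\}$, consider the lattice
$\Lambda_c=Ic^{-1}\cap\Im\HH$ of $\Im\HH$, its dual
$\Lambda_c^*=\{\xi\in\Im\HH:\langle\xi,\Lambda_c\rangle\subset\ZZ\}$,
and
$$
\varepsilon(c)=\sum_{\xi\in\Lambda_c^*-\{0\}}|\xi|^{-8}\;.
$$
We first show that $\varepsilon(c)$ is small on average.

\begin{lemm}\label{lem:key}
For $R\ge1$, we have
$\sum_{c\in\OOO,\;0<|c|\le R}\varepsilon(c)=\bigO(R^2)$.
\end{lemm}

\begin{proof}
Choose an integer $m\ge1$ with $m\OOO\subset I$, and let
$\Lambda=m\OOO\cap\Im\HH$. For $y\in\Lambda$, both $yc$ and $cy$ are
in $I$, so $\Lambda_c$ contains $\Lambda$ and $c\Lambda c^{-1}$.
Conjugation by $c$ is an isometry of $\Im\HH$. Hence, if
$\xi\in\Lambda_c^*$, then $\xi$ and $\xi'=c^{-1}\xi c$ belong to
$\Lambda^*$ and have the same length. The sum is therefore at most
$$
\sum_{\xi,\,\xi'\in\Lambda^*-\{0\}}|\xi|^{-4}\,|\xi'|^{-4}\;
\card\{c\in\OOO: |c|\le R,\;\xi c=c\,\xi'\}\;.
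$$
If $c$ and $c_0\neq0$ are two solutions of $\xi c=c\,\xi'$, then
$c\,c_0^{-1}$ commutes with $\xi$, hence lies in $\RR+\RR\xi$. So the
solutions lie in a real plane. Distinct points of $\OOO$ are at
distance at least $1$, so the cardinality above is $\bigO(R^2)$,
uniformly in $\xi$ and $\xi'$. Finally, $\sum|\xi|^{-4}$ converges
since $\Lambda^*$ has rank $3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
We may assume that $\|\psi\|\le1$. Since $S_L(s)=0$ for $s<1$, we may
also assume that $R=\sqrt{s}\ge1$.

For $c\in J$, let $g(c)\ge0$ be the generator of the subgroup
$\tr(\overline{I}\,c)$ of $\ZZ$. If $c\ne0$, then
$1\le g(c)=\bigO(|c|)$. Let
$I^\sharp=\{y\in\HH:\tr(\overline{I}\,y)\subset\ZZ\}$, a lattice
containing $\OOO$. For every integer $d\ge1$, we have
\begin{equation}\label{eq:Md}
\{c\in J: d\mid g(c)\}=d\,M(d)\;,\quad\text{where}\quad
M(d)=d^{-1}J\cap I^\sharp\;.
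\end{equation}
As $J\subset M(d)\subset I^\sharp$, there are only finitely many
lattices $M(d)$, and \eqref{eq:ball} holds for them uniformly in $d$.
We define
$$
\theta(d)=\frac{1}{[J:d\,M(d)]}=\frac{v(J)}{d^4\,v(M(d))}\;,\qquad
\rho(d)=\frac{\card\{\alpha\in J/dJ: d\mid\n(\alpha)\}}{d^3}\;,
$$
so that $\theta(d)=\bigO(d^{-4})$ and $0\le\rho(d)\le d$.

\medskip\noindent\emph{Step 1: summation over $a$.}
Fix $c\in J-\{0\}$ and $\alpha\in J$, and put $g=g(c)$ and
$w=\alpha c^{-1}$. The equation $\tr(\overline{a}\,c)=\n(\alpha)$ has a
solution $a\in I$ if and only if $g\mid\n(\alpha)$. In this case,
$a\mapsto u=\Im(ac^{-1})$ maps its solutions bijectively onto a coset
of $\Lambda_c$. The lattice $Ic^{-1}$ has covolume $v(I)\,|c|^{-4}$,
and the real parts of its elements form the group
$\frac{g}{2|c|^2}\ZZ$. Hence $\Lambda_c$ has covolume
$\frac{2\,v(I)}{g\,|c|^2}$. The Fourier transform of
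$u\mapsto\psi(w,u)$ is $\bigO(|\xi|^{-8})$. By Poisson's formula, the
sum of $\psi$ over these solutions is
\begin{equation}\label{eq:poisson}
\frac{g\,|c|^2}{2\,v(I)}\,\big(F(w)+\bigO(\varepsilon(c))\big)\;,
\quad\text{where}\quad F(w)=\int_{\Im\HH}\psi(w,u)\,du\;.
\end{equation}
This sum vanishes unless $w$ is in the projection of $K$, which
happens for $\bigO(|c|^4)$ values of $\alpha$.

\medskip\noindent\emph{Step 2: summation over $\alpha$.}
The $\alpha\in J$ with $g\mid\n(\alpha)$ form $g^3\rho(g)$ cosets of
$gJ$. The lattice $gJc^{-1}$ is similar to $J$, with ratio
$g/|c|=\bigO(1)$. The function $F$ has bounded support and bounded
gradient, so on each coset the sum of $F(\alpha c^{-1})$ is a Riemann
sum, equal to
$$
\frac{|c|^4}{g^4\,v(J)}\Big(\int_\HH F(w)\,dw+\bigO(g/|c|)\Big)\;.
$$
By \eqref{eq:poisson} and \eqref{eq:haar}, and since $\rho(g)\le g$
and $g=\bigO(|c|)$, the contribution of $c$ to $S_L(s)$ is
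\begin{equation}\label{eq:fixedc}
\frac{\rho(g(c))\,|c|^6}{4\,v(I)\,v(J)}\int\psi\;d\,\Haar
+\bigO\big(g(c)^2\,|c|^5+\varepsilon(c)\,|c|^7\big)\;.
\end{equation}

\medskip\noindent\emph{Step 3: summation over $c$.}
We sum \eqref{eq:fixedc} over the $c\in J$ with $0<|c|\le R$. By
\eqref{eq:Md} and \eqref{eq:ball}, we have
$\sum_c g(c)^2=\bigO\big(\sum_{d\ge1}d^2(R/d)^4\big)=\bigO(R^4)$. With
Lemma \ref{lem:key}, this shows that the error terms add up to
$\bigO(R^9)$.

For the main term, define $\beta$ by $\rho(g)=\sum_{d\mid g}\beta(d)$.
By M\"obius inversion,
$|\beta(d)|\le\sum_{e\mid d}e\le d\,(1+\ln d)$, so
$\sum|\beta(d)|\,d^{-3}$ converges. By \eqref{eq:Md} and
\eqref{eq:ball} again,
\begin{align}
\sum_c\rho(g(c))\,|c|^6
&=\sum_{d\ge1}\beta(d)\,d^6\sum_{y\in M(d),\;|y|\le R/d}|y|^6\nonumber\\
&=\frac{\pi^2R^{10}}{5\,v(J)}\,\sum_{d\ge1}\beta(d)\,\theta(d)
+\bigO(R^9)\;.\label{eq:mainterm}
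\end{align}

\medskip\noindent\emph{Step 4: the Euler product.}
For $m\ge1$, let $f(m)$ be $m$ times the proportion of the $x\in L/mL$
with $m\mid q(x)$. Fix $c$ and put $e=\gcd(g(c),m)$. As $a$ varies,
$\tr(\overline{a}\,c)$ is uniformly distributed in $e\ZZ/m\ZZ$. The
proportion of the pairs $(a,\alpha)$ with $m\mid q(a,\alpha,c)$ is thus
$\frac{\rho(e)}{e}\cdot\frac{e}{m}=\frac{\rho(e)}{m}$. Averaging
$\rho(e)=\sum_{d\mid m,\;d\mid g(c)}\beta(d)$ over $c\in J/mJ$ gives
$$
f(m)=\sum_{d\mid m}\beta(d)\,\theta(d)\;.
$$
By the Chinese remainder theorem, $f$ is multiplicative, hence so is
$\beta\theta$. The series in \eqref{eq:mainterm} converges absolutely,
so it is the absolutely convergent product of the numbers
$\lim_k f(p^k)=[\OOO_p^{\,3}:L_p]\,\sigma_p(L_p)$. That is,
$$
\sum_{d\ge1}\beta(d)\,\theta(d)=[\OOO^3:L]\,\sigma(L)
=\frac{v(I)\,v(J)^2}{v(\OOO)^3}\;\sigma(L)\;.
$$
By \eqref{eq:fixedc} and \eqref{eq:mainterm}, the coefficient of
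$s^5\int\psi\,d\,\Haar$ in $S_L(s)$ is
$\frac{\pi^2\sigma(L)}{20\,v(\OOO)^3}$, and (F1) concludes the proof.
\end{proof}

\section{Local density computations}
\label{sec:local}

We now fix a nonzero two-sided ideal $\mmm$ of $\OOO$. Let
$$
i(\mmm)=\frac{[\OOO:\mmm]^2}{[\ZZ:\tr\mmm]}\;
\prod_{\substack{p\,\mid\,[\OOO:\mmm]\\ p\,\mid\, D_A}}(1+p^{-3})
\prod_{\substack{p\,\mid\,[\OOO:\mmm]\\ p\,\nmid\, D_A}}
\frac{(1-p^{-4})(1-p^{-6})}{(1-p^{-1})(1-p^{-2})}\;,
$$
so that $i(\OOO)=1$. Let $Y_p$ be the set of primitive triples in
$\OOO_p\times\mmm_p\times\mmm_p$.

\begin{lemm}\label{lem:local}
We have
$\displaystyle\;\frac{16\,\pi^2}{5\,D_A^3}\,\prod_p\sigma_p(Y_p)
=\frac{4\,C_A}{D_A^2\;i(\mmm)}$.
\end{lemm}

\begin{proof}
Assume first that $\mmm_p=\OOO_p$. For $x=(a,\alpha,c)\in Y_p$,
$x'=(a',\alpha',c')\in\OOO_p^{\,3}$ and $k\ge1$, we have
$$
q(x+p^kx')\equiv q(x)+p^k\,
\tr\big(\overline{\alpha'}\,\alpha-\overline{a'}\,c-\overline{c'}\,a\big)
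\mod p^{k+1}\;.
$$
Since $x$ is primitive and $\tr\OOO_p=\ZZ_p$, this trace is a
surjective linear function of $x'$. Hence, as in Hensel's lemma,
\begin{equation}\label{eq:hensel}
p^k\,\vol\{x\in Y_p: p^k\mid q(x)\}
\quad\text{does not depend on } k\ge1\;.
\end{equation}
We compute it for $k=1$.

If $p\nmid D_A$, then $x$ modulo $p$ is a $6\times2$ matrix over
$\FF_p$, with columns $x_i=(a_i,\alpha_i,c_i)$ for $i=1,2$. It is
primitive if and only if $x_1$ and $x_2$ are linearly independent.
Moreover,
$$
q(x)=\det(\alpha_1,\alpha_2)-\det(a_1,c_2)-\det(c_1,a_2)
$$
is a nondegenerate alternating form in $(x_1,x_2)$. There are
$(p^6-1)(p^5-p)$ independent orthogonal pairs among $p^{12}$ pairs, so
\begin{equation}\label{eq:split}
\sigma_p(Y_p)=(1-p^{-4})(1-p^{-6})\;.
\end{equation}

If $p\mid D_A$, we reduce modulo $\rrr_p$ and count the nonzero
solutions in $\FF_{p^2}^{\,3}$ of $\alpha^{p+1}=a^pc+ac^p$. For each
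$c\neq0$ and each $\alpha$, there are $p$ values of $a$. For $c=0$, we
need $\alpha=0$ and $a\neq0$. This gives $(p^2-1)(p^3+1)$ solutions
among $p^6$ triples, so
\begin{equation}\label{eq:ramified}
\sigma_p(Y_p)=(1-p^{-2})(1+p^{-3})
=\frac{p^5\,(1-p^{-4})(1-p^{-6})}{(p^2+1)(p^3-1)}\;.
\end{equation}
Since $\zeta(4)\zeta(6)=\pi^{10}/85\,050$ and
$\frac45\cdot85\,050=68\,040$, this proves the lemma for $\mmm=\OOO$.

Assume now that $\mmm_p\neq\OOO_p$, so that $\mmm_p\subset\rrr_p$. A
triple in $\OOO_p\times\mmm_p\times\mmm_p$ is then primitive if and
only if $a\in\OOO_p^\times$. In this case,
$c\mapsto\tr(\overline{a}\,c)$ maps $\mmm_p$ onto $\tr\mmm_p$. This
group contains $\n(\alpha)=\tr(t\,\overline{\alpha}\,\alpha)$, where
$t\in\OOO_p$ has trace $1$. For fixed $a,\alpha$ and large $k$, the
proportion of the $c\in\mmm_p$ with $p^k\mid q(x)$ is therefore
$p^{-k}\,[\ZZ_p:\tr\mmm_p]$, and
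$$
\sigma_p(Y_p)=\vol(\OOO_p^\times)\;
\frac{[\ZZ_p:\tr\mmm_p]}{[\OOO_p:\mmm_p]^2}\;.
$$
By (F3), $\vol(\OOO_p^\times)$ is $(1-p^{-1})(1-p^{-2})$ if
$p\nmid D_A$, and $1-p^{-2}$ otherwise. Comparing with
\eqref{eq:split} and \eqref{eq:ramified}, we see that replacing $\OOO$
by $\mmm$ divides the product of the densities by $i(\mmm)$.
\end{proof}

\section{Equidistribution and counting with congruences}
\label{sec:main}

Let $X_\mmm=X\cap(\OOO\times\mmm\times\mmm)$, which is invariant under
$\N(\OOO)$. Implied constants now depend only on $\OOO$, $\mmm$ and
$K$. The factor $i(\mmm)$ below is the one appearing in
\cite[Theo.~8.2 and 8.3]{PP2}, see Remark \ref{rem:index}.

\begin{theo}\label{theo:main}
For all $s>0$, we have
\begin{equation}\label{eq:mainequi}
S_{X_\mmm}(s)=\frac{4\,C_A}{D_A^2\;i(\mmm)}\;s^5\int\psi\;d\,\Haar
+\bigO\big(\|\psi\|\,s^{9/2}\big)
\end{equation}
and
\begin{equation}\label{eq:maincount}
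\card\;\N(\OOO)\bs\{(a,\alpha,c)\in X_\mmm:0<\n(c)\le s\}
=\frac{C_A}{i(\mmm)}\;s^5+\bigO(s^{9/2})\;.
\end{equation}
\end{theo}

By Sobolev's embedding theorem, $\|\psi\|$ may be replaced by the
$L^2$ Sobolev norm of order $12$.

\begin{proof}
The maximal left ideals of $\OOO_p$ have index $p^2$. There is one of
them if $p\mid D_A$. If $p\nmid D_A$, there are $p+1$, and any two of
them intersect in $p\,\OOO_p$. Define a function $\mu_p$ on the left
ideals of $\OOO_p$, equal to $1$ on $\OOO_p$, to $-1$ on the maximal
ones, to $p$ on $p\,\OOO_p$ when $p\nmid D_A$, and to $0$ elsewhere.
For every left ideal $B$ of $\OOO_p$, we then have
\begin{equation}\label{eq:moebius}
\sum_{B'\supset B}\mu_p(B')=
\begin{cases}1&\text{if }B=\OOO_p\,,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For a nonzero left ideal $I$ of $\OOO$, let
$$
\mu(I)=\prod_p\mu_p(I_p)\;,\qquad\n(I)=[\OOO:I]^{1/2}\;,\qquad
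L(I)=I\times(I\cap\mmm)\times(I\cap\mmm)\;.
$$
By (F2) and \eqref{eq:moebius}, applied to the left ideal generated by
$a,\alpha,c$, we have
\begin{equation}\label{eq:sieve}
S_{X_\mmm}(s)=\sum_I\mu(I)\,S_{L(I)}(s)\;.
\end{equation}
The sum has finitely many nonzero terms, since $c\in I-\{0\}$ implies
$\n(I)\le\n(c)$. Note also that
\begin{equation}\label{eq:converge}
\sum_I|\mu(I)|\,\n(I)^{-9/2}\le
\prod_p\big(1+(p+1)\,p^{-9/2}+p^{-8}\big)<+\infty\;.
\end{equation}

We next make Proposition \ref{prop:lattice} uniform in $I$. By (F2),
we have $I=I_0h$, with $h\in A^\times$ and $I_0$ in a fixed finite set
of left ideals of $\OOO$. The lattice $(I\cap\mmm)h^{-1}$ lies between
$\mmm I_0$ and $I_0$. Hence $L(I)=L_0h$, where $L_0$ belongs to a
fixed finite set of lattices of the form considered in Section
\ref{sec:lattice}. Right multiplication by $h$ preserves the equation
$q=0$ and the point $(ac^{-1},\alpha c^{-1})$, and multiplies $\n(c)$
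by $\n(h)=\n(I)/\n(I_0)$. Thus $S_{L(I)}(s)=S_{L_0}(s/\n(h))$.
Comparing the leading terms given by Proposition \ref{prop:lattice},
we get $\sigma(L(I))=\n(h)^{-5}\sigma(L_0)=\bigO(\n(I)^{-5})$. The same
proposition for $L_0$ now gives, uniformly in $I$ and $s>0$,
$$
S_{L(I)}(s)=\frac{16\,\pi^2}{5\,D_A^3}\;\sigma(L(I))\;s^5
\int\psi\;d\,\Haar+\bigO\big(\|\psi\|\,s^{9/2}\,\n(I)^{-9/2}\big)\;.
$$

We insert this in \eqref{eq:sieve}. By \eqref{eq:converge}, the errors
add up to $\bigO(\|\psi\|\,s^{9/2})$, and the series
$\sum_I\mu(I)\,\sigma(L(I))$ converges absolutely. By
\eqref{eq:moebius} and the additivity of $\sigma_p$, the partial sum
of this series over the ideals $I$ with $I_p=\OOO_p$ for all $p>T$ is
$$
\prod_{p\le T}\sigma_p(Y_p)\;\prod_{p>T}\sigma_p(L(\OOO)_p)\;.
$$
As $T\to+\infty$, the second product tends to $1$, by Proposition
\ref{prop:lattice}. So the series has sum $\prod_p\sigma_p(Y_p)$, and
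Lemma \ref{lem:local} gives \eqref{eq:mainequi}.

To prove \eqref{eq:maincount}, take a smooth compactly supported
function $\psi_0\ge0$ which is positive somewhere on each orbit of the
cocompact lattice $\N(\OOO)$, and let
$\psi=\psi_0/\sum_{\gamma\in\N(\OOO)}\psi_0\circ\gamma$. Then
$\sum_\gamma\psi\circ\gamma=1$, hence $\int\psi\,d\,\Haar=D_A^2/4$. The
map $(a,\alpha,c)\mapsto(ac^{-1},\alpha c^{-1})$ is
$\N(\OOO)$-equivariant, and $\N(\OOO)$ acts freely on $\Heis$. So each
orbit of triples with $0<\n(c)\le s$ contributes exactly $1$ to
$S_{X_\mmm}(s)$, and \eqref{eq:maincount} follows from
\eqref{eq:mainequi}.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{theo:count} and \ref{theo:equi}]
Take $\mmm=\OOO$. The triples of $X$ with $c=0$ are the finitely many
$(a,0,0)$ with $a\in\OOO^\times$, so \eqref{eq:maincount} gives Theorem
\ref{theo:count}. By \eqref{eq:mainequi}, the measures in Theorem
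\ref{theo:equi} converge on smooth compactly supported functions. In
particular, their masses on any compact set stay bounded. Uniform
approximation then extends the convergence to continuous compactly
supported functions.
\end{proof}

The two remarks below compare our statements with those of \cite{PP2}.
They are not used in the proofs.

\begin{rema}\label{rem:index}
Let $Q=\OOO/\mmm$, with $\mmm$ stable by conjugation. In \cite{PP2},
the role of $i(\mmm)$ is played by the index of the upper triangular
subgroup $B_q(Q)$ in the unitary group $U_q(Q)$ of the Hermitian form
associated with $q$ on $Q^3$. The two numbers are equal.

Indeed, both are products of local factors, so we may assume that
$Q=\OOO_p/\mmm_p\ne0$. We have
$\mmm_p\cap\ZZ_p=\tr\mmm_p=p^k\ZZ_p$ for some $k\ge1$. Let $V$ be the
set of primitive isotropic vectors of $Q^3$. By \eqref{eq:hensel}, its
cardinality is $|Q|^3p^{-k}$ times the number \eqref{eq:split} or
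\eqref{eq:ramified}. As $|Q^\times|=|Q|\vol(\OOO_p^\times)$, we get
$|V|/|Q^\times|=i(\mmm)$. The group $Q^\times$ acts freely on the
right on $V$, and $B_q(Q)$ is the stabiliser of $(1,0,0)\,Q^\times$.
It remains to see that $U_q(Q)$ is transitive on $V$. If $p\nmid D_A$,
then $U_q(Q)=\operatorname{Sp}_6(\ZZ/p^k\ZZ)$, and the two columns of
$x\in V$ extend to a symplectic basis. If $p\mid D_A$, then $a$ or $c$
is invertible. After exchanging them if necessary, $x$ is the first
column of the unitary matrix
$$
\begin{pmatrix}a&0&0\\ \alpha&1&0\\
c&\overline{a}^{\,-1}\overline{\alpha}&\overline{a}^{\,-1}\end{pmatrix}.
$$
\end{rema}

\begin{rema}\label{rem:constants}
Here are three checks of the constant $C_A$.

(1) For the Hurwitz order ($D_A=2$), we have $C_A=31\,104/\pi^8$, while
\cite{PP2} gives $54/\pi^8$. At $s=7$, the main terms are respectively
about $55\,000$ and less than $100$. This order has $192$ elements $c$
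of norm $7$. For each of them, $\tr(\OOO c)=\ZZ$, so there are $7^2$
classes of $\alpha$ modulo $\OOO c$ and, for each $\alpha$, there are
$7$ classes of solutions $a$ modulo $(\OOO\cap\Im\HH)c$. Since $\OOO c$
is a maximal left ideal, only the orbit of $(0,0,c)$ is not primitive.
The triples with $\n(c)=7$ alone thus form $192\,(7^3-1)=65\,664$
orbits.

(2) The proof in \cite[\S8]{PP2} expresses the constant as
$15\,|\OOO^\times|^3\,V_\infty^2/(\pi^4\,V_0)$, where $V_0$ is the
volume of a quaternionic hyperbolic orbifold and $V_\infty$ that of a
neighbourhood of one of its cusps. The vertical coordinate used there
is $2\Im w_0$. This dilation multiplies $3$-dimensional volumes by
$8$, whereas \cite[Lem.~8.4]{PP2} uses the factor $2$. So $V_\infty$
should be four times larger, namely $D_A^2/(40\,|\OOO^\times|^2)$.
Also, \cite[Lem.~5.4]{PP2} omits a factor $2$ in $V_0$, due to the
centre $\{\pm1\}$ of the unitary group. These two corrections multiply
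the constant by $4^2/2=8$. For $D_A=3,5,7,13$, the odd discriminants
of class number one, this is exactly the ratio \eqref{eq:ratio}.

(3) For $D_A=2$, the results of Emery and Kim \cite[\S1]{EK} give
$V_0=\pi^4/(2^{12}\cdot3^5\cdot5)$. With $V_\infty=1/5760$, the
expression in (2) equals $31\,104/\pi^8$, which is $C_A$.

When the class number is greater than one, the ratio \eqref{eq:ratio}
contains the further factor
$\frac{|\OOO^\times|}{24}\prod_{p\mid D_A}(p-1)$, which exceeds $1$ by
Eichler's mass formula. This suggests that the points defined by $X$
then form several orbits of the unitary group of $q$ over $\OOO$,
contrary to \cite[Prop.~4.1]{PP2}. We do not pursue this, since our
proof does not involve these orbits.
\end{rema}

\end{document}
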